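\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{tm}{Theorem}[section]
\newtheorem{lm}[tm]{Lemma}
\newtheorem{cor}[tm]{Corollary}
\newtheorem{prop}[tm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[tm]{Definition}
\newtheorem{example}[tm]{Example}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\G{\mathbb{G}}
\def\F{\mathbb{F}}
\def\e{\varepsilon}
\def\id{{\rm id}}
\def\QSI{\mathcal{QSI}}
\def\vn{\mathbin{\bar\otimes}}
\let\le\leqslant
\let\ge\geqslant
\let\phi\varphi
\let\hat\widehat
\def\Mhat{\widehat M}

\begin{document}
\title{Pontryagin duality for quantum semigroups with involution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kuznetsova defined a duality $M\mapsto\Mhat$ for quantum semigroups with involution and proved that it gives the universal duality of Kustermans on locally compact quantum groups. We extend this theorem to semigroups. If $\G$ is a locally compact quantum group and a locally compact group $H$ acts linearly on a proper convex cone $P\subset\R^n$, then the enveloping von Neumann algebras of $C_0^u(\G)\otimes C_0(P\rtimes H)$ and $C_0^u(\hat\G)\otimes_{\max}(C_0(P^*)\rtimes H)$ are dual to each other. We also prove that every dual comes from a $C^*$-bialgebra with cancellation, and that every closed subsemigroup of a locally compact group is a dual. The dual coinvolution need not exist, and we determine exactly when it does.
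\end{abstract}

\maketitle

\section{Introduction}

The duality theorem for locally compact quantum groups \cite{KV} rests on the Haar weights. The dual object can nevertheless be described through representations alone. This is the universal dual, due to Kirchberg for Kac algebras (see \cite{ES}), to Kustermans \cite{Ku} for locally compact quantum groups, and to So\l tan and Woronowicz \cite{SW} for multiplicative unitaries.

Kuznetsova \cite{K2}, continuing \cite{K1}, turned this description into a construction $M\mapsto\Mhat$ on the category $\QSI$ of quantum semigroups with involution, where no invariant weight is assumed. Her duality theorem \cite[Theorem 7.1]{K2} says that it exchanges $C_0^u(\G)^{**}$ and $C_0^u(\hat\G)^{**}$ for every locally compact quantum group $\G$. All the nonzero duals computed in \cite{K2} are of this form. It is suggested there that a dual should always be regarded as a quantum group, and conjectured that the first and third duals are always isomorphic.

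We show that the duality theorem holds beyond quantum groups. Let $P\subset\R^n$ be a proper convex cone with dual cone $P^*$, and let a locally compact group $H$ act linearly on $\R^n$, preserving $P$. Our main result (Theorem \ref{main}) is that
$$
\big(C_0^u(\G)\otimes C_0(P\rtimes H)\big)^{**}\quad\text{and}\quad
\big(C_0^u(\hat\G)\otimes_{\max}(C_0(P^*)\rtimes H)\big)^{**}
$$
carry coinvolutions for which each is the dual of the other. The theorem of \cite{K2} is the case $n=0$, $H=\{e\}$. For $n\ge1$ one obtains a semigroup which is not a quantum group. For instance, the half-line is self-dual, and the dual of a cone is its dual cone.

The missing inverse is supplied by analytic continuation. A function with spectrum in $P^*$ can be continued from $t\in P$ to $-t$ along the complex dilations $e^{s}t$, $0\le\operatorname{Im}s\le\pi$. This use of a positive spectrum is familiar from quantum field theory \cite{Bo}, and semigroups of the form $P\rtimes H$ occur in Neeb's work on standard subspaces \cite{Ne}. The main task here is to determine all representations of the resulting convolution algebras.

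We also study the range of the duality. Every nonzero dual is the bidual of a $C^*$-bialgebra with cancellation (Theorem \ref{structure}). In the other direction, every nonempty closed subsemigroup of every locally compact group is a dual, and there is a version for Kac algebras (Theorem \ref{range}). In particular, a discrete semigroup is a dual if and only if it embeds in a group.

These results show that some statements of \cite{K2} need an additional hypothesis when the coinvolution is unbounded (we use the numbering of the arXiv version). The formula for the dual coinvolution, on which \cite[Theorem 5.13]{K2} depends, does not always define a map. A commutative dual need not be a group, contrary to \cite[Theorem 7.2]{K2}. Theorem \ref{structure} and Corollary \ref{commutative} give the exact conditions under which these two conclusions hold. Our proofs do not use the statements in question.

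Among closed subsemigroups of $\R$ with nonempty interior, only the cones can be isomorphic to their second dual (Proposition \ref{gap}). This gives an algebra whose iterated duals are all nonzero, but whose first and third duals differ. We do not classify all objects isomorphic to their second dual, and we do not know whether the second and fourth duals always agree.

\section{Definitions and notations}

We write $\otimes$, $\vn$ and $\odot$ for the minimal, von Neumann and algebraic tensor products, and $[X]$ for the closed linear span of $X$. A representation of a $*$-algebra is a $*$-representation on a Hilbert space. A non-degenerate representation of a closed $*$-ideal of a Banach $*$-algebra extends uniquely to the whole algebra \cite[11.1.12]{Pa}.

The predual of a von Neumann bialgebra $(M,\Delta)$ is a Banach algebra with the product $\mu\nu=(\mu\otimes\nu)\Delta$. We put $\bar\mu(a)=\overline{\mu(a^*)}$ and call $\mu$ \emph{hermitian} if $\bar\mu=\mu$. Hermitian functionals form a real subalgebra.

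\begin{definition}[\cite{K2}]
Let $S$ be a linear anti-homomorphism from a $\sigma$-weakly dense subalgebra $D(S)\subset M$ to $M$, such that $a\mapsto S(a)^*$ maps $D(S)$ to itself and has square $\id$. Let $M_{**}$ be the set of $\mu\in M_*$ for which $\bar\mu\circ S$ extends to a normal functional $\mu^*$. We call $S$ a \emph{coinvolution}, and write $M\in\QSI$, if $M_{**}$ is a subalgebra and $(\mu\nu)^*=\nu^*\mu^*$.
\end{definition}

The last condition rewords axiom (4) of \cite[Definition 2.2]{K2}. With the norm $\max(\|\mu\|,\|\mu^*\|)$, the algebra $M_{**}$ is a Banach $*$-algebra.

It is convenient to describe $S$ by its \emph{real form} $K=\{a\in D(S):Sa=a^*\}$. This is a real algebra, $D(S)=K\oplus iK$, and the involution is characterized by
\begin{equation}\label{inv}
\mu^*(a)=\overline{\mu(a)},\qquad a\in K.
\end{equation}
Conversely, let $K\subset M$ be a real subalgebra with $K+iK$ dense, and define $M_{**}$ by \eqref{inv}. If $M_{**}$ is a $*$-algebra and $K\cap iK=\{0\}$, then $S(a+ib)=a^*+ib^*$ is a coinvolution. By \eqref{inv}, $M_{**}$ annihilates $K\cap iK$, so the second condition is automatic when $M_{**}$ is dense in $M_*$.

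We have $\mu=\mu^*$ exactly when $\mu$ is real on $K$. By the Hahn--Banach theorem, the $\sigma$-weak closure of $K$ is therefore
\begin{equation}\label{closure}
\overline K=\{a\in M:\mu^*(a)=\overline{\mu(a)}\text{ for all }\mu\in M_{**}\}.
\end{equation}
We identify coinvolutions with the same $\overline K$, since they define the same $*$-algebra $M_{**}$. For dense $M_{**}$ this is the passage to the closure of $S$ made in \cite{K2}.

We now recall the dual. One first replaces $M$ by $M_r=M/M_{**}^\perp\in\QSI$, which has predual $[M_{**}]$ and the same algebra $M_{**}$. A representation is \emph{unitary} if it has the form $\mu\mapsto(\id\otimes\mu)U$ with a unitary $U\in B(\mathcal H)\vn M_r$, its \emph{generator}. The \emph{absolutely continuous ideal} $M_{**}^\times$ is the common kernel of the irreducible non-unitary representations. If its annihilator generates a proper $\sigma$-weakly closed ideal of $M_r$, one sets $M_{**}^0=M_{**}^\times$; otherwise $M_{**}^0=\{0\}$. Then
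$$\Mhat=C^*(M_{**}^0)^{**}.$$

Suppose $\Mhat\ne\{0\}$. The unitary representations of $M_{**}$ are those which are non-degenerate on $M_{**}^0$ \cite[4.8--4.10]{K2}. The canonical map $\Phi:[M_{**}]\to\Mhat$ thus has a unitary generator $V\in\Mhat\vn M_r$. We put $\hat\Phi(\omega)=(\omega\otimes\id)V$. Since $\overline K$ is an algebra, $V_{13}V_{23}$ also generates a unitary representation. This defines the comultiplication, by $(\hat\Delta\otimes\id)V=V_{13}V_{23}$, and makes $\hat\Phi:\Mhat_*\to M_r$ an injective homomorphism. The dual coinvolution is prescribed in \cite{K2} by
\begin{equation}\label{hatS}
\hat S\Phi(\mu)=\Phi(\bar\mu)^*.
\end{equation}
Its real form is $\hat K=\{\Phi(\mu):\mu=\bar\mu\}$, and \eqref{inv} becomes
\begin{equation}\label{dualinv}
\hat\Phi(\omega^*)=\hat\Phi(\omega)^*.
\end{equation}
Formula \eqref{dualinv} defines a $*$-algebra $\Mhat_{**}$ whether or not \eqref{hatS} defines a map.

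\section{The dual bialgebra}

All our computations of duals use the following criterion.

\begin{prop}\label{criterion}
Let $M\in\QSI$, let $A\ne\{0\}$ be a $C^*$-algebra, and let $V\in A^{**}\vn M$ be a unitary such that $\Phi(\mu)=(\id\otimes\mu)V$ is a $*$-homomorphism on $M_{**}$. Suppose that $I$ is a closed $*$-ideal of $M_{**}$ such that
\begin{enumerate}
\item $\Phi$ identifies $C^*(I)$ with $A$;
\item the closure of $I$ in $M_*$ contains $zM_*$ for a central projection $z\ne0$.
\end{enumerate}
Then $C^*(M_{**}^0)=A$, and $\Phi$ is the canonical map.
\end{prop}
\begin{proof}
We may assume $M=M_r$. Let $\pi$ be an irreducible representation of $M_{**}$. If $\pi(I)\ne\{0\}$, then $\pi=\rho\Phi$ on $I$ for an irreducible representation $\rho$ of $A$. By uniqueness of extension this holds on $M_{**}$, so $\pi$ has the unitary generator $(\rho\otimes\id)V$. If $\pi(I)=\{0\}$, then any generator $U$ satisfies $U(1\otimes z)=0$, so $\pi$ is not unitary.

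It follows that $I\subset M_{**}^\times$. Hence $(M_{**}^\times)^\perp\subset(1-z)M$ and $M_{**}^0=M_{**}^\times$. The irreducible representations of $M_{**}^0$ are the restrictions of the representations $\rho\Phi$. Thus the closure of $I$ in $C^*(M_{**}^0)$ is an ideal isomorphic to $A$ on which no irreducible representation vanishes. It is therefore the whole algebra.
\end{proof}

\begin{tm}\label{structure}
Let $M\in\QSI$ and $A=C^*(M_{**}^0)\ne\{0\}$.
\begin{enumerate}
\item $\hat\Delta$ maps $A$ to the multiplier algebra $M(A\otimes A)$, and
$$[\hat\Delta(A)(1\otimes A)]=[\hat\Delta(A)(A\otimes1)]=A\otimes A.$$
\item Formula \eqref{hatS} defines a map if and only if the $\sigma$-weak closure $\mathcal C$ of $\hat\Phi(\Mhat_*)$ is self-adjoint. In that case $\Mhat\in\QSI$.
\item The condition in (2) holds if $S=R\tau_{-i/2}$, where $\tau$ is a continuous one-parameter group of automorphisms of $(M,\Delta)$, and $R$ is an involutive $*$-anti-automorphism which commutes with $\tau$ and reverses $\Delta$.
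\end{enumerate}
\end{tm}
\begin{proof}
Assume $M=M_r\subset B(\mathcal H)$; in (3) the equality $M=M_r$ is automatic.

(1) Since $M_{**}^0$ is an ideal in the dense subalgebra $M_{**}$, we have $\Phi(M_*)\subset M(A)$. So the matrix entries $v_{ij}$ of $V$ in a basis of $\mathcal H$ lie in $M(A)$. For $a\in A$ and finite sets $F$, the elements
$$a^*\Big(1-\sum_{i\in F}v_{ij}^*v_{ij}\Big)a$$
form a decreasing net in $A_+$ which tends to zero at every state. By Dini's theorem on the quasi-state space, it tends to zero in norm. Hence $V(a\otimes e_{jk})\in A\otimes\mathcal K(\mathcal H)$ for all matrix units $e_{jk}$. The same applies to $V^*$, so $V\in M(A\otimes\mathcal K(\mathcal H))$.

Let $(1-z)M$ be the ideal generated by $(M_{**}^0)^\perp$; then $z\ne0$. The closure $J$ of $M_{**}^0$ in $M_*$ is a two-sided ideal, and $zM_*$ is the largest $M$-bimodule contained in $J$. If $\mu\in zM_*$, $\nu\in M_*$ and $a,b\in M$, then $\Delta(a)(\mu\otimes\nu)\Delta(b)\in[zM_*\odot M_*]$. Composing with $\Delta$ gives $a(\mu\nu)b\in J$, so $\mu\nu\in zM_*$. Therefore $A_0=[\Phi(zM_*)]$ is a right ideal of $A$.

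Replace $V$ by $V(1\otimes z)$, a unitary multiplier of $A\otimes\mathcal K$ with $\mathcal K=\mathcal K(z\mathcal H)$. Slicing the equality $V(A\otimes\mathcal K)=A\otimes\mathcal K$ gives $[A_0A]=A$, whence $A_0=A$. Now we argue as in \cite{BS}. With $\mu$ running over $\mathcal K^*$,
\begin{align*}
[\hat\Delta(A)(1\otimes A)]&=[(\id\otimes\id\otimes\mu)(V_{13}V_{23}(1\otimes A\otimes\mathcal K))]\\
&=[(\id\otimes\id\otimes\mu)(V_{13}(1\otimes A\otimes\mathcal K))]=A\otimes A.
\end{align*}
In the same way $[(A\otimes1)\hat\Delta(A)]=A\otimes A$. These equalities and their adjoints give (1).

(2) Formula \eqref{hatS} defines a map if and only if $\ker\Phi$ is stable under $\mu\mapsto\bar\mu$. Since $\mathcal C=(\ker\Phi)^\perp$, this means $\mathcal C=\mathcal C^*$. In that case $\hat K\cap i\hat K=\{0\}$. As $\hat K+i\hat K$ is dense and $\Mhat_{**}$ is a $*$-algebra, $\hat S$ is a coinvolution.

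(3) Both $\tau_t$ and $R$ preserve $K$. Hence $(\id\otimes\tau_t)V$ and $(\top\otimes R)V$, where $\top$ is a transposition, generate unitary representations. Their coefficients lie in $\hat\Phi(\Mhat_*)$, so $\mathcal C$ is invariant under $\tau$ and $R$. Thus $S(\mathcal C\cap D(S))\subset\mathcal C$. For hermitian $\omega$, the element $b=\hat\Phi(\omega)$ lies in $\overline K$ by \eqref{closure}, and $\overline K=K$ because $S$ is $\sigma$-weakly closed. So $b^*=Sb\in\mathcal C$.
\end{proof}

\begin{cor}\label{commutative}
If $\Mhat\ne\{0\}$ is commutative, then $C^*(M_{**}^0)=C_0(Q)$ for a locally compact topological semigroup $Q$ which embeds in a group. The semigroup $Q$ is a group if and only if $\Mhat_{**}$ is dense in $\Mhat_*$.
\end{cor}
\begin{proof}
Theorem \ref{structure}(1) gives a continuous product on the spectrum $Q$. The elements $u_q=\hat\Phi(\delta_q)$ are unitaries with $\Delta u_q=u_q\otimes u_q$. The map $q\mapsto u_q$ is an injective, $\sigma$-weakly continuous homomorphism, and $\hat\Phi(\omega)=\int u_q\,d\omega(q)$. If $Q$ is a group, then inversion is continuous by Ellis' theorem, and $\Mhat_{**}=\Mhat_*$.

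Conversely, suppose $\Mhat_{**}$ is dense. Given $q\in Q$, choose $\omega\in\Mhat_{**}$ with $\omega(\{q\})\ne0$. For a normal state $\psi$ of $M_r$, apply the convolution powers of $\psi(u_q\,\cdot\,)$ to \eqref{dualinv}. We obtain
$$\int F(\psi(u_qu_p))\,d\omega^*(p)=\int F(\psi(u_qu_p^*))\,d\bar\omega(p)$$
for all polynomials $F$ with $F(0)=0$. Taking $F(\zeta)=2^{-k}\zeta(1+\zeta)^k$ and $k\to\infty$ gives
$$\omega^*\{p:\psi(u_qu_p)=1\}=\bar\omega\{p:\psi(u_qu_p^*)=1\}.$$
Averaging states intersects the closed sets on both sides. By regularity of the measures we may pass to the intersections over all $\psi$, and get $\omega^*\{p:u_qu_p=1\}=\bar\omega(\{q\})\ne0$. So $u_q^{-1}=u_p$ for some $p\in Q$.
\end{proof}

\section{Convex cones}

A \emph{proper cone} $P\subset\R^n$ is a closed convex cone which has nonempty interior and contains no line. Its dual $P^*=\{x:\langle x,t\rangle\ge0\text{ for all }t\in P\}$ is again proper and has dual $P$. For a finite measure $\mu$ put $\hat\mu(x)=\int e^{i\langle x,t\rangle}d\mu(t)$.

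A measure on $P$ is determined by $\hat\mu|_{P^*}$. Indeed, for $x\in\R^n$ and $y$ interior to $P^*$, the function $\zeta\mapsto\hat\mu(x+\zeta y)$ is holomorphic in the upper half-plane and continuous on its closure. It is therefore determined by its values on any real interval, and $x+\zeta y\in P^*$ for large real $\zeta$. For $P=\R_+=[0,\infty)$, this shows that the values of $\hat\mu$ on any interval suffice.

Let $\mathcal M(P)$ be the Banach $*$-algebra of measures $\mu$ on $P$ for which there is a measure $\mu^*$ on $P$ with $\hat{\mu^*}=\overline{\hat\mu}$ on $P^*$. Let $\mathcal E(P)$ be the ideal defined by $\mu,\mu^*\in L^1(P)$. Denote by $\theta_s$ the action of the dilation $t\mapsto e^st$ on measures. If $f\in L^1(P)$ is entire for $\theta$ and $x\in P^*$, then the identity $\hat{\theta_sf}(x)=\hat f(e^sx)$ extends to $0\le\operatorname{Im}s\le\pi$. Applying this to $\bar f$, we see that
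\begin{equation}\label{entire}
f\in\mathcal E(P),\qquad f^*=\theta_{i\pi}\bar f.
\end{equation}
In particular $\mathcal E(P)$ is dense in $L^1(P)$, and the following standard smoothing argument applies to it.

\begin{lm}\label{core}
Let $(\theta_s)_{s\in\R^d}$ be a strongly continuous group of isometries of a Banach space $L$, and put $\Gamma_k=(k/\pi)^{d/2}\int e^{-k|s|^2}\theta_s\,ds$. Let $E\subset L$ be the domain, with the graph norm, of a closed antilinear involution which commutes with $\theta$. Suppose that $\Gamma_kL\subset E$ for all $k$. Then every $\theta$-invariant subspace $D\subset E$ which is dense in $L$ is dense in $E$.
\end{lm}
\begin{proof}
The group $\theta$ is strongly continuous and isometric on $E$. Hence $\Gamma_k\to\id$ strongly on $E$, and $\Gamma_kD$ lies in the closure of $D$ in $E$. By the closed graph theorem $\Gamma_k:L\to E$ is bounded, so this closure contains $\Gamma_kL$ for every $k$.
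\end{proof}

We begin with dimension one, where a more general statement will be useful.

\begin{lm}\label{ray}
Let $Q\subset\R_+$ be closed with nonempty interior. Let $\mathcal E_Q$ be the Banach $*$-algebra of those $f\in L^1(\R_+)$ for which some $f^*\in L^1(\R_+)$ satisfies $\hat{f^*}=\overline{\hat f}$ on $Q$. The $*$-characters of $\mathcal E_Q$ are the maps $f\mapsto\hat f(x)$, $x\in Q$, and $C^*(\mathcal E_Q)=C_0(Q)$.
\end{lm}
\begin{proof}
For $x\in\R$, the characters $\chi_x(f)=\hat f(x)$ and $\chi'_x(f)=\overline{\hat{f^*}(x)}$ are interchanged by the involution. Extend $f$ to a function $F$ on $\R$ by $F(t)=-\overline{f^*(-t)}$ for $t<0$. Then $\hat F(x)=\chi_x(f)-\chi'_x(f)$. This identifies $\mathcal E_Q$ with $\{F\in L^1(\R):\hat F|_Q=0\}$, with an equivalent norm and the operations
$$(F_1\circ F_2)(t)=\int_0^tF_1(s)F_2(t-s)\,ds,\qquad F^*(t)=-\overline{F(-t)}.$$

Let $W$ be the dense subspace of absolutely continuous $Y\in\mathcal E_Q$ with $Y'\in L^1(\R)$; then also $Y'\in\mathcal E_Q$. The functions $m(mt+i)^{-2}\in W$ show that evaluation at $0$ is unbounded. So $W_0=\{Y\in W:Y(0)=0\}$ is dense too.

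Let $\chi$ be a $*$-character, and choose $U=U^*\in W_0$ with $\chi(U)=1$. Since $(U')^*=-U'$, we have $\chi(U')=-ix$ with $x$ real. Differentiating $Y\circ U$ in two ways gives $Y'\circ U+Y(0)U=Y\circ U'$. Hence
$$\chi(Y'+ixY)=-Y(0)=\chi_x(Y'+ixY),\qquad Y\in W.$$

Suppose that $F\in\mathcal E_Q$ and $\hat F(x)=0$. Put $\rho_\e(t)=\e e^{-\e t}1_{\R_+}(t)$, and let $Y_\e\in W$ be the ordinary convolution of $F$ with $\e^{-1}e^{-ixt}\rho_\e(t)$. Then $Y_\e'+ixY_\e=F-\e Y_\e$. Since $\hat F(x)=0$,
$$\|\e Y_\e\|_1\le\int|F(s)|\,\|\rho_\e(\cdot-s)-\rho_\e\|_1\,ds\longrightarrow0\qquad(\e\to0).$$
Thus $\chi-\chi_x$ vanishes on the kernel of $\chi_x-\chi_x'$, and $\chi$ is a linear combination of $\chi_x$ and $\chi'_x$. Distinct characters are linearly independent, so $\chi$ is one of these two. As it is a $*$-character, $\chi_x=\chi'_x$. This means that $\hat F(x)=0$ for all $F\in\mathcal E_Q$, that is, $x\in Q$.

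Finally, $\mathcal E_Q\supset\mathcal E(\R_+)$ is dense in $L^1(\R_+)$. By the Stone--Weierstrass theorem its image in $C_0(Q)$ is dense.
\end{proof}

\begin{prop}\label{cone}
The $*$-characters of $\mathcal E(P)$ are the maps $f\mapsto\hat f(x)$, $x\in P^*$, and $C^*(\mathcal E(P))=C_0(P^*)$.
\end{prop}
\begin{proof}
Let $\chi$ be a $*$-character, extended to $\mathcal M(P)$. For $p\in P\setminus\{0\}$, pushing measures forward by $s\mapsto sp$ gives a $*$-homomorphism $j_p:\mathcal E(\R_+)\to\mathcal M(P)$. If $u\in\mathcal E(\R_+)$ and $\int u=1$, then $j_p(\theta_su)*f\to f$ in $\mathcal E(P)$ as $s\to-\infty$. So $\chi j_p\ne0$, and Lemma \ref{ray} gives a number $x(p)\ge0$ with $\chi(j_pu)=\hat u(x(p))$ for all $u$.

Suppose that $\sum_kc_kp_k=0$ with real $c_k$. Restricting elements of $W_0$ to $\R_+$, choose $u_k\in\mathcal E(\R_+)$ with $u_k'\in\mathcal E(\R_+)$, $u_k(0)=0$ and $\hat{u_k}(x(p_k))=1$. Since $\hat{u_k'}(y)=-iy\,\hat{u_k}(y)$, taking Fourier transforms shows that in the convolution algebra $\mathcal M(P)$
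$$\sum_kc_k\,j_{p_k}(u_k')\prod_{l\ne k}j_{p_l}(u_l)=0.$$
Applying $\chi$ gives $\sum_kc_kx(p_k)=0$. Hence $x(p)=\langle x,p\rangle$ for some $x\in P^*$.

Let $D$ be the span of the products $j_{p_1}(u_1)*\dots*j_{p_n}(u_n)$, with $u_k\in\mathcal E(\R_+)$ and $p_1,\dots,p_n\in P$ linearly independent. Then $D\subset\mathcal E(P)$ is $\theta$-invariant, and $\chi(f)=\hat f(x)$ on $D$. The closure of $D$ in $L^1(P)$ contains $L^1$ of every simplicial subcone. The interiors of these subcones cover the interior of $P$, so $D$ is dense in $L^1(P)$. By Lemma \ref{core} it is dense in $\mathcal E(P)$. The last assertion follows again from the Stone--Weierstrass theorem.
\end{proof}

\section{Second duals}

We use the following facts about a locally compact quantum group $\G$ \cite{KV,Ku}, taking the comultiplication of $\hat\G$ opposite to that of \cite{KV}. There is a unitary $\mathcal U\in M(C_0^u(\hat\G)\otimes C_0^u(\G))$ whose two slice maps are multiplicative and intertwine the scaling groups, up to the sign of the parameter. The space $L^1(\G)$ is a two-sided ideal in $C_0^u(\G)^*$. The algebra $L^1_\sharp(\G)=L^\infty(\G)_{**}$, whose involution we denote by $\sharp$, contains all elements of $L^1(\G)$ which are entire for the scaling group $\tau$. Slicing $\mathcal U$ identifies $C^*(L^1_\sharp(\G))$ with $C_0^u(\hat\G)$. All this remains true with $\G$ and $\hat\G$ exchanged. Finally, the universal $C^*$-algebra of a direct product is the maximal tensor product of those of the factors \cite{SV}.

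Let $P\subset\R^n$ be a proper cone, and let a locally compact group $H$ act continuously and linearly on $\R^n$, preserving $P$. Put $G=\R^n\rtimes H$, $T=P\rtimes H$, $\F=\G\times G$, and
$$A=C_0^u(\hat\G)\otimes_{\max}(C_0(P^*)\rtimes H),\qquad B=C_0^u(\G)\otimes C_0(T).$$
The crossed product is the full one. Its representations are the unitary representations of $G$ whose restriction to $\R^n$ has spectrum in $P^*$.

The algebras $A$ and $B$ are quotients of $C_0^u(\hat\F)$ and $C_0^u(\F)$. They inherit the comultiplications and counits, because $P^*$ and $T$ are monoids. From now on $\mathcal U$ refers to $\F$. Let $V\in M(A\otimes B)$ be its image, and let $\Phi:B^*\to A^{**}$ and $\hat\Phi:A^*\to B^{**}$ be the slice maps of $V$.

The spaces $L=B^*\cap L^1(\F)$ and $\hat L=A^*\cap L^1(\hat\F)$ are ideals in $B^*$ and $A^*$. They are the preduals of the central summands
$$zB^{**}=L^\infty(\G)\vn L^\infty(T),\qquad \hat zA^{**}=L^\infty(\hat\G)\vn qVN(G),$$
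where $q\in VN(\R^n)\subset VN(G)$ is the spectral projection of $P^*$.

We need two properties of the subalgebra $qA(G)$ of the Fourier algebra. It is a module over $A(H)$. Also, for each $h\in H$, the map $\phi\mapsto\phi_h=\phi(\cdot,h)$ sends it contractively onto the space of Fourier transforms of $L^1(P^*)$, by Herz's restriction theorem \cite{He}.

\begin{lm}\label{dense}
$[\Phi(L)]=A$ and $[\hat\Phi(\hat L)]=B$.
\end{lm}
\begin{proof}
It suffices to consider trivial $\G$. The products $f*g$, with $f\in L^1(P)$ and $g\in L^1(H)$, are total in $L^1(T)$. Their images are total in $C_0(P^*)\rtimes H$ by Proposition \ref{cone}. The closure of $qA(G)|_T$ in $C_0(T)$ is a $C_0(H)$-module. By the same proposition, its restriction to each $P\times\{h\}$ is dense in $C_0(P)$. A partition of unity on $H$ finishes the proof.
\end{proof}

In particular $\hat z\Phi$ and $z\hat\Phi$ are injective. Equip $B^{**}$ with the real form
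$$K=\{\hat\Phi(\omega):\omega=\bar\omega\in\hat L\},$$
and $zB^{**}$ with $zK$. In both cases the complex span is dense and the sum of the real form and its multiple by $i$ is direct. Condition \eqref{inv} reads $\hat z\Phi(\mu^*)=\hat z\Phi(\mu)^*$, which defines a $*$-algebra. So both algebras belong to $\QSI$. Symmetrically, $\{\Phi(\mu):\mu=\bar\mu\in L\}$ makes $A^{**}$ and $\hat zA^{**}$ objects of $\QSI$.

\begin{tm}\label{main}
The dual of each of $B^{**}$ and $L^\infty(\G)\vn L^\infty(T)$ is $A^{**}$. The dual of each of $A^{**}$ and $L^\infty(\hat\G)\vn qVN(G)$ is $B^{**}$. In all four cases the dual coinvolution is well defined and is the one described above. In particular, $A^{**}$ and $B^{**}$ are isomorphic to their second duals.
\end{tm}
\begin{proof}
Let $M$ be $B^{**}$ or $zB^{**}$, and put $I=\{\mu\in M_{**}:\mu,\mu^*\in L\}$. This is a closed $*$-ideal, the same for both choices of $M$. Define $\hat I\subset\hat L$ symmetrically.

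\emph{Step 1: $I$ is dense in $L$, and $\Phi$ is involutive on $M_{**}$.}
Multiplication of $\R^n$ by a real $r\ne0$ gives an automorphism of $\F$. Let $\alpha_r$ denote its action on $C_0^u(\F)^*$, and also the transposed action on $C_0^u(\hat\F)^*$. Put $\theta_s=\alpha_{e^s}$. The groups $\theta$ and $\tau$ commute, and they preserve $L$, $\hat L$ and hermitian functionals. So they commute with the involution of $I$. Let $\Gamma_k$ be the smoothing operators of this action of $\R^2$ on $L$.

The function $\langle x,t\rangle$ on $P^*\times P$ defines a positive self-adjoint operator $X$ affiliated with $A^{**}\vn B^{**}$. For $\omega\in A^*$ and $\nu\in B^*$,
$$(\omega\otimes\alpha_r\nu)(\mathcal U)=(\alpha_r\omega\otimes\nu)(\mathcal U)=(\omega\otimes\nu)(e^{i(r-1)X}V).$$
The right side is continuous for $\operatorname{Im}r\ge0$ and holomorphic for $\operatorname{Im}r>0$. If $\nu\in L$ is entire for $\theta$, we put $r=e^s$ and continue to $s=i\pi$:
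\begin{equation}\label{turn}
(\omega\otimes\theta_{i\pi}\nu)(\mathcal U)=(\omega\otimes\alpha_{-1}\nu)(\mathcal U),\qquad\omega\in A^*.
\end{equation}

Let $\mu\in\Gamma_kL$. Then $\mu^\sharp$ exists and is entire for $\theta$. Since $T^{-1}=(-P)\rtimes H$, the functional $\nu=\alpha_{-1}\mu^\sharp$ belongs to $L$. Now \eqref{turn} gives $\Phi(\theta_{i\pi}\nu)=\Phi(\mu)^*$. Hence $\Gamma_kL\subset I$, and $\Phi(\mu^*)=\Phi(\mu)^*$ on $\Gamma_kL$. Letting $k\to\infty$, we see that $I$ is dense in $L$ and that $\Phi$ is involutive on $I$. For $\mu\in M_{**}$ and $\nu\in I$,
$$\Phi(\nu)^*\Phi(\mu^*)=\Phi((\mu\nu)^*)=\Phi(\nu)^*\Phi(\mu)^*.$$
As $\Phi(I)$ is dense in $A$, the map $\Phi$ is involutive on $M_{**}$.

The same argument applies to $\hat I$ and $\hat\Phi$, because complex conjugation on $A(G)$ exchanges the spectra $P^*$ and $-P^*$.

\emph{Step 2: $C^*(I)=A$ when $\G$ is trivial.}
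Let $\pi$ be a non-degenerate representation of $I$. Extend it to $(B^{**})_{**}$, which contains $\mathcal E(P)$ and the measure algebra of $H$ as $*$-subalgebras. If $f\in\mathcal E(P)$ and $\int f=1$, then $\theta_sf$ acts on $I$ as an approximate identity as $s\to-\infty$. By Proposition \ref{cone}, $\pi$ therefore yields a non-degenerate representation of $C_0(P^*)$.

For $\mu\in I$ the map $h\mapsto\delta_h*\mu$ is continuous into $I$, so $h\mapsto\pi(\delta_h)$ is a continuous unitary representation. Conjugation by $\delta_h$ on $\mathcal E(P)$ is the given action of $h$, so the two representations are covariant. We obtain a representation $\rho$ of $A$ with $\pi=\rho\Phi$ on the products $f*g$, where $f\in\mathcal E(P)$ and $g\in L^1(H)$. Their span is a $\theta$-invariant subspace of $I$ which is dense in $L$. By Lemma \ref{core}, $\pi=\rho\Phi$ on $I$.

\emph{Step 3: $C^*(\hat I)=B$ when $\G$ is trivial.}
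Here $\hat I$ consists of the functions $\phi\in qA(G)$ such that $\bar\phi$ agrees on $T$ with some $\phi^*\in qA(G)$. Identify elements of $\mathcal E(P^*)$ with their Fourier transforms. Then $\phi\mapsto(\phi_h)_{h\in H}$ embeds $\hat I$ as a $*$-subalgebra of $C_0(H;\mathcal E(P^*))$. Indeed, translation is continuous in $A(G)$, and functions of compact support are dense there \cite{Ey}.

For fixed $h$, the functions $\phi_h$ with $\phi\in\hat I$ form a dilation-invariant subspace of $\mathcal E(P^*)$ which is dense in $L^1(P^*)$. By Lemma \ref{core} it is dense in $\mathcal E(P^*)$. Since $\hat I$ is an $A(H)$-module, a partition of unity shows that $\hat I$ is dense in $C_0(H;\mathcal E(P^*))$.

The spectral radius in $A(G)$ is the supremum norm \cite{Ey}. Hence a $*$-character $\chi$ of $\hat I$ satisfies
$$|\chi(\phi)|\le\max(\|\phi\|_\infty,\|\phi^*\|_\infty)\le\sup_h\|\phi_h\|_{\mathcal E(P^*)}.$$
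So $\chi$ extends to $C_0(H;\mathcal E(P^*))$. It is then evaluation at a point of $H$ followed by a $*$-character of $\mathcal E(P^*)$. By Proposition \ref{cone}, $\chi$ is evaluation at a point of $T$. With Lemma \ref{dense}, this gives $C^*(\hat I)=C_0(T)$.

\emph{Step 4: arbitrary $\G$.}
Let $I_T$ be the algebra of Step 2. By Lemma \ref{core}, $L^1_\sharp(\G)\odot I_T$ is dense in $I$. Tensoring with the counits embeds the two factors in $(B^{**})_{**}$ as commuting $*$-subalgebras. A non-degenerate representation of $I$ thus gives commuting representations of $C_0^u(\hat\G)$ and $C^*(I_T)$, and factors through their maximal tensor product. Hence $C^*(I)=A$. Symmetrically, $C^*(\hat I)=B$.

\emph{Step 5: the dual structure.}
Proposition \ref{criterion} gives $\Mhat=A^{**}$ with canonical map $\Phi$. The comultiplication is the given one, because $\hat\Phi$ is multiplicative. Since $\Phi$ is injective, \eqref{hatS} defines a map. Its real form contains the one we chose on $A^{**}$.

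Conversely, let $\mu\in B^*$ be hermitian and let $\omega\in(A^{**})_{**}$, for the chosen real form. By Step 1, $\hat\Phi(\omega^*)=\hat\Phi(\omega)^*$ in $B^{**}$. So $\omega^*(\Phi\mu)=\overline{\omega(\Phi\mu)}$, and \eqref{closure} shows that the two real forms have the same closure. The assertions with $A$ and $B$ exchanged follow in the same way.
\end{proof}

If $n\ge1$, then the bialgebra $B^{**}$ does not come from a locally compact quantum group. Indeed, the characters of a universal quantum group algebra form a group. But for $p\in P\setminus\{0\}$, the tensor product of the counit with $\delta_p$ is a character of $B$ with no inverse in $B^*$.

\section{Closed subsemigroups}

To realize an arbitrary subsemigroup as a dual, we need to enlarge a real form to a dense one without creating new representations. This is done with an auxiliary algebra which has no nonzero representation.

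Let $\Sigma=\{\zeta:0<\arg\zeta<\pi/2\}$, $\gamma=e^{i\pi/4}$ and $\mathcal D=e^{i\zeta^2}H^\infty(\Sigma)$. The boundary values $(F(t),F(it))$ embed $\mathcal D$ in $L^\infty(\R_+)^2$. The substitution $w=\zeta^2$ shows that $\mathcal D$ is the weak$^*$ closed span of the functions $e^{ix\zeta^2}$, $x\ge1$. For $\zeta,w\in\overline\Sigma$ we have $|e^{2i\zeta w}|\le1$. Hence $\mathcal D$ is invariant under translation by $\overline\Sigma$, and
\begin{equation}\label{gauss}
\|F(\cdot+r\gamma)\|_\infty\le e^{-r^2}\|F\|_\infty,\qquad F\in\mathcal D,\ r\ge0.
\end{equation}

Let $\mathcal F$ be the space of pairs $(f,g)\in L^1(\R_+)^2$ such that
\begin{equation}\label{sector}
\int_0^\infty F(t)f(t)\,dt=\int_0^\infty F(it)g(t)\,dt,\qquad F\in\mathcal D.
\end{equation}
It is enough to test this on $F=e^{ix\zeta^2}$, $x\ge1$. For such $F$ and two pairs in $\mathcal F$, translation invariance gives
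\begin{equation}\label{fubini}
\begin{split}
\iint F(s+t)f_1(s)f_2(t)&=\iint F(is+t)g_1(s)f_2(t)\\
&=\iint F(is+it)g_1(s)g_2(t).
\end{split}
\end{equation}
Also $F(it)=\overline{F(t)}$. Thus $\mathcal F$ is a Banach $*$-algebra with componentwise convolution and $(f,g)^*=(\bar g,\bar f)$.

By Cauchy's theorem, $\mathcal F$ contains the self-adjoint elements
$$e_k=(k\bar\gamma e^{-k\bar\gamma t},\ k\gamma e^{-k\gamma t}),\qquad k>0.$$
For these, both sides of \eqref{sector} equal $\int_0^\infty F(r\gamma)ke^{-kr}dr$. As $k\to\infty$, they form an approximate identity for $L^1(\R_+)^2$.

\begin{lm}\label{norep}
$\mathcal F$ has no nonzero representation, and $(f,g)\mapsto(\int f,\int g)$ maps $\mathcal F$ onto $\C^2$.
\end{lm}
\begin{proof}
For $x\ge0$, consider the characters
$$\chi_x(f,g)=\int_0^\infty e^{-x\bar\gamma t}f(t)\,dt,\qquad\chi_x'(f,g)=\int_0^\infty e^{-x\gamma t}g(t)\,dt.$$
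They are interchanged by the involution. The function $e^{-x\bar\gamma\zeta}\in H^\infty(\Sigma)$ violates \eqref{gauss}, so it is not in $\mathcal D$. By the Hahn--Banach theorem, $\chi_x\ne\chi'_x$ on $\mathcal F$. Since $\chi_0(e_k)=\chi_0'(e_k)=1$, the case $x=0$ proves the second assertion.

Suppose that $\chi$ is a $*$-character of $\mathcal F$. Choose $k$ such that the real number $\lambda=\chi(e_k)$ is nonzero, and let $Z$ be multiplication by $e_k$ on $L^1(\R_+)^2$. On $\mathcal F^\perp\simeq\mathcal D$, the adjoint operator is
$$Z^*F=\int_0^\infty F(\cdot+r\gamma)\,ke^{-kr}dr.$$
For every $a>0$ we have $e^{-r^2}\le c_ae^{-ar}$. By \eqref{gauss}, the $m$-th power of $Z^*|_{\mathcal D}$ has norm at most $c_a(k/(k+a))^m$. So $Z^*|_{\mathcal D}$ is quasinilpotent, and $Z^*-\lambda$ is invertible on $\mathcal F^\perp$.

Extend $\chi$ to a functional $\psi=(\psi_1,\psi_2)\in L^\infty(\R_+)^2$. Then $(Z^*-\lambda)\psi\in\mathcal F^\perp$. After correcting $\psi$ by an element of $\mathcal F^\perp$, we may assume $Z^*\psi=\lambda\psi$. The first component of this equation is
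$$\lambda\psi_1(s)=\int_s^\infty\psi_1(t)\,k\bar\gamma e^{-k\bar\gamma(t-s)}dt.$$
Differentiating shows that $\psi_1$ is a multiple of $e^{-x\bar\gamma s}$, with $x=k(1-\lambda)/\lambda$. Likewise $\psi_2$ is a multiple of $e^{-x\gamma s}$. Since $\psi$ is bounded and nonzero, $x\ge0$. By linear independence of characters, $\chi$ equals $\chi_x$ or $\chi_x'$. Neither is a $*$-character, a contradiction. As $\mathcal F$ is commutative, this proves the first assertion.
\end{proof}

\begin{tm}\label{range}
Let $N$ be a Kac algebra. Let $\mathcal R$ be a nonempty family of nonzero unitary representations of $N_*$, closed under Kronecker products, and let $J$ be their common kernel. Then the bialgebra $M=N\vn L^\infty(\R_+)$ has a coinvolution for which $M_{**}$ is dense in $M_*$ and
$$C^*(M_{**}^0)=C^*(N_*/J).$$
The dual comultiplication is given by the Kronecker product.
\end{tm}
\begin{proof}
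Let $K_N$ be the real form of $N$. The real span $K_{\mathcal R}$ of the coefficients $\langle\pi(\cdot)\xi,\xi\rangle$, $\pi\in\mathcal R$, is a subalgebra of $K_N$. Let $K_0$ be the real span of the functions $e^{ixt^2}$, $x\ge1$. Its complex span is dense in $L^\infty(\R_+)$, by uniqueness for Fourier transforms in the variable $t^2$. So
$$K=K_{\mathcal R}\otimes1+K_N\odot K_0$$
is a real subalgebra of $M$ with dense complex span.

Let $f,f^*\in M_*=L^1(\R_+;N_*)$, and put $g(t)=f^*(t)^\sharp$. Condition \eqref{inv} says that the pair $(f,g)$ satisfies \eqref{sector}, with values in $N_*$, and that $\int f-\int g\in J$. By \eqref{fubini}, such pairs are closed under componentwise convolution. So $M_{**}$ is a $*$-algebra, with $(f,g)^*=(g^\sharp,f^\sharp)$. It contains $\mu e_k$ for all $\mu\in N_*$ and $k>0$. The functions $e^{-k\bar\gamma t}$ are total in $L^1(\R_+)$, so $M_{**}$ is dense in $M_*$ and $M\in\QSI$.

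By Lemma \ref{norep}, integration maps $M_{**}$ onto the $*$-algebra
$$\mathcal B=\{(\mu,\nu)\in N_*\times N_*:\mu-\nu\in J\},\qquad(\mu,\nu)^*=(\nu^\sharp,\mu^\sharp).$$
Let $\mathcal N$ be the kernel. The algebra $\mathcal F$ acts on $\mathcal N$ by convolution, so $\mathcal N$ is an ideal in a Banach $*$-algebra $\mathcal N\oplus\mathcal F$. The $e_k$ act as an approximate identity on $\mathcal N$. A nonzero representation of $\mathcal N$ would therefore give a nonzero representation of $\mathcal F$. By Lemma \ref{norep}, every representation of $M_{**}$ factors through $\mathcal B$.

If $b=(\mu,0)$ or $b=(0,\mu)$ with $\mu\in J$, then $b^*b=0$. So every representation factors further through $\mathcal B/(J\times J)=N_*/J$. Thus $f\mapsto\int f+J$ identifies $C^*(M_{**})$ with $A=C^*(N_*/J)$.

Every non-degenerate representation of the predual of a Kac algebra is unitary \cite[3.1.4]{ES}. Let $V_N$ be the generator of $N_*\to A^{**}$. Proposition \ref{criterion}, with $V=V_N\otimes1$, $I=M_{**}$ and $z=1$, finishes the proof.
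\end{proof}

\begin{cor}\label{closed}
Let $Q$ be a nonempty closed subsemigroup of a locally compact group $G$. Then $C_0(Q)^{**}$ is the dual bialgebra of some $M\in\QSI$. For a nonempty discrete semigroup $Q$, the bialgebra $\ell^\infty(Q)$ is a dual if and only if $Q$ embeds in a group.
\end{cor}
\begin{proof}
Take $N=VN(G)$, and let $\mathcal R$ consist of the evaluations of $A(G)$ at the points of $Q$. The algebra $A(G)$ is regular with spectrum $G$ \cite{Ey}, so $C^*(A(G)/J)=C_0(Q)$. The second assertion follows from the first and Corollary \ref{commutative}.
\end{proof}

\section{Examples}

\begin{example}
Let $\G$ and $H$ be trivial and $P=\R_+$. The closed coinvolution on $L^\infty(\R_+)$ is $Sf(t)=f(-t)$, defined on the boundary values of bounded holomorphic functions in the upper half-plane. The dual is $C_0(\R_+)^{**}$, and it is self-dual. It is commutative and cocommutative but not a group, in contrast with \cite[7.2--7.4]{K2}. All the characters $e^{ixt}$ have unitary generators, but only those with $x\ge0$ respect the involution.
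\end{example}

\begin{example}
Let $P$ be the closed forward light cone and $H$ the proper orthochronous Lorentz group. By Theorem \ref{main}, the semigroup of Poincar\'e transformations $P\rtimes H$ is dual to the algebra of positive energy representations of the Poincar\'e group, and is recovered from it as the second dual.
\end{example}

\begin{example}
Apply Corollary \ref{closed} to $\N=\{0,1,2,\dots\}\subset\mathbb Z$. Then $M=L^\infty(\mathbb T\times\R_+)$ and $\Mhat=\ell^\infty(\N)$. The algebra $\mathcal C$ of Theorem \ref{structure} is $H^\infty(\mathbb T)\otimes1$, which is not self-adjoint. So \eqref{hatS} does not define a map.
\end{example}

In dimension one, the restriction to cones in Theorem \ref{main} is necessary. Recall that a closed subsemigroup of $\R$ with nonempty interior contains a half-line, and is either $\R$ or contained in $\R_+$ or $-\R_+$.

\begin{prop}\label{gap}
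Let $Q\subsetneq\R_+$ be a closed subsemigroup with nonempty interior. There is $M\in\QSI$ with $C^*(M_{**}^0)=C_0(Q)$ as bialgebras and with a well-defined dual coinvolution. For every such $M$, the second dual is $\C$ if $0\in Q$, and $\{0\}$ otherwise.
\end{prop}
\begin{proof}
For existence, equip $M=L^\infty(\R_+)$ with the real span of the functions $e^{ixt}$, $x\in Q$. Then $M_{**}=\mathcal E_Q$, and Lemma \ref{ray} and Proposition \ref{criterion} compute the dual. The map $\Phi$ is injective, so $\hat S$ is well defined.

Now let $M$ be any algebra as in the statement. We use the theorem of F.~and M.~Riesz: a nonzero finite measure on $\R$ whose Fourier transform vanishes on a half-line has full support.

The homomorphism $x\mapsto u_x$ of Corollary \ref{commutative} extends from $Q$ to a continuous unitary representation of $\R=Q-Q$, still with $\Delta u_x=u_x\otimes u_x$. Its spectrum $\Lambda$ is therefore a closed subsemigroup of $\R$. For $\mu\in M_{**}$, the function
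$$x\mapsto\mu(u_x)-\overline{\mu^*(u_x)}$$
vanishes on $Q$ and is the Fourier transform of a measure on $\Lambda\cup-\Lambda$.

Suppose that all these functions vanish identically. Then every $u_x$ generates a unitary representation. For $0<x\in Q$ we get $u_{-x}=u_y$ with $y\in Q$, so $u_{2x+y}=u_x$. This contradicts injectivity on $Q$. Hence $\Lambda\cup-\Lambda=\R$, so $\Lambda$ has nonempty interior and contains a half-line.

If $\omega\in\Mhat_{**}$, then $\hat\omega-\overline{\hat{\omega^*}}$ vanishes on $\Lambda$ by \eqref{dualinv}. It is the Fourier transform of a measure on $Q\cup-Q\ne\R$, so it is zero. Thus $\omega$ is carried by $Q\cap-Q\subset\{0\}$. It follows that $\Mhat_{**}=\C\delta_0$ if $0\in Q$, and $\Mhat_{**}=\{0\}$ otherwise.
\end{proof}

For $Q=\{0\}\cup[1,\infty)$, the successive duals of the algebra constructed in this proof are $C_0(Q)^{**},\C,\C,\dots$ They all belong to $\QSI$ and none is zero, but the first and the third are not isomorphic.

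\end{document}
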